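\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\zq}{{\mathbb Q}}
\newcommand{\zc}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\uk}{k^\times}
\newcommand{\glk}{GL_2(k)}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\rem}{\medskip\noindent{\bf Remark.} }

\title{On the homology of $GL_2$ of a punctured curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve with a divisor of odd degree over a
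field $k$. Let $F$ be its function field and $A$ the ring of functions
regular away from one closed point. We determine the image of
$H_\bullet(GL_2(A),\zz)$ in $H_\bullet(GL_2(F),\zz)$. Up to a group of
exponent two, it comes from $\glk$ and from the units of the quadratic
constant extensions of $A$. If $k$ is algebraically closed of characteristic
not $2$, the image modulo constants is $\Pic(X)[2]$ in degrees
$2,6,10,\dots$ and zero otherwise. This extends a theorem of Knudson to every
genus and corrects it at the prime $2$. For any curve over a number field, it
follows that no nonzero element of $K_2(X)\otimes\zq$ comes from $GL_2(A)$.
\end{abstract}
\maketitle

\section{Introduction}

A class in the $K$-theory of a curve may be measured by the size of the
matrices needed to construct it. Knudson \cite{kn} studied this question for
the coordinate ring $A$ of a Weierstrass cubic over an infinite field $k$,
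with fraction field $F$. His main theorem states that $H_\bullet(GL_2(A),\zz)$
and $H_\bullet(\glk,\zz)$ have the same image in $H_\bullet(GL_2(F),\zz)$.
The argument rests on Takahashi's fundamental domain \cite{tak}, which is
special to genus one.

In higher genus, with $k$ algebraically closed and $\ell$ an odd prime
invertible in $k$, Suslin computed $H_n(PGL_2(A),\zz/\ell)$ for $n>1$
\cite[Theorem 4.5.7]{book}. Wendt \cite{w1} extended this to several
punctures, and showed that the resulting parabolic classes for $SL_2$ become
constant over the quadratic closure of $F$. He also described the homology of
$GL_3$ of an affine elliptic curve \cite{w2}. Here we find the image with
integer coefficients, over an arbitrary field.

Our setting is as follows. Let $k$ be any field and $A\ne k$ a commutative
$k$-algebra such that $A\otimes_k\bar k$ is a domain. Assume that the
fraction field $F$ of $A$ has a discrete valuation $v$, with ring $\cO$ and
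residue field $\kappa$, such that $A\cap\cO=k$. The main example, which we
call the {\em curve case}, is $A=\cO(X-\{p\})$, where $X$ is a smooth
projective geometrically connected curve and $p$ is a closed point. Singular
Weierstrass cubics also qualify, as do complements of irreducible ample
divisors in smooth projective varieties of any dimension. Unless stated
otherwise we assume:
\begin{equation}\tag{$\ast$}
M_2(A)\text{ contains no quaternion division algebra over }k.
\end{equation}
This holds if $k$ is finite or algebraically closed, or if $A$ has a residue
field of odd degree over $k$. In the curve case it therefore holds whenever
$X$ has a divisor of odd degree, and so for every closed point of every
elliptic curve.

Put $\Gamma=GL_2(A)$ and $G=GL_2(F)$. Homology has integer coefficients
unless others are shown. For $n\ge1$ let
$$C_n\subseteq I_n\subseteq H_n(G)$$
be the images of $H_n(\glk)$ and $H_n(\Gamma)$. A quadratic extension $K$ of
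$k$ embeds in $M_2(k)$, uniquely up to conjugacy, and then $A_K=A\otimes_kK$
lies in $M_2(A)$. Let $U_n(K)\subseteq I_n$ be the image of
$H_n(A_K^\times)$. Call $K$ {\em exceptional} if $A_K^\times\ne K^\times$. In
the curve case this means that $p$ splits over $K$ into two points whose
difference is torsion. There is no such $K$ if $\deg p$ is odd.

\begin{theorem}\label{main}
For every $n$,
$$2I_n\ \subseteq\ C_n+\sum_{K\ \mathrm{exceptional}}U_n(K)\ \subseteq\ I_n.$$
Thus $2I_n\subseteq C_n$ if there is no exceptional field. If there is one,
and $k$ is not algebraic over a finite field, then $I_2/C_2$ has elements of
infinite order.
\end{theorem}

The remaining classes of order two can also be found. Suppose that $z\in G$
centralizes a subgroup $H$ and that $\xi\in H_{n-1}(H)$. Write
$\xi*z\in H_n(G)$ for the image of $\xi\times[1]$ under the map
$H\times\zz\to G$, $(h,m)\mapsto hz^m$. For a subalgebra
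$\Sigma\subseteq M_2(k)$, let
$$J_m(\Sigma)=\ker\{H_m(\uk)\to H_m(\Sigma^\times)\}.$$
Let $V_n(\Sigma)$ be the group generated by the classes $\eta*g$, where
$\eta\in J_{n-1}(\Sigma)$ and $g\in G$ satisfies
$g\Sigma g^{-1}\subseteq M_2(A)$.

\begin{theorem}\label{integral}
Suppose that there is no exceptional field, and that $\kappa$ contains at
most one inseparable quadratic extension of $k$. Then
$$I_n=C_n+V_n(M_2(k))+\sum_{[K:k]=2}V_n(K).$$
If moreover $k$ has characteristic $2$, then $I_n=C_n$.
\end{theorem}

The condition on $\kappa$ is automatic in the curve case, since smoothness
makes $\kappa/k$ a simple extension. Both theorems follow from Theorem
\ref{formula}, an exact formula for $I_n$ which needs neither hypothesis of
Theorem \ref{integral}. The next result shows that the factor $2$ cannot be
removed.

\begin{theorem}\label{torsion}
In the curve case, assume that $\operatorname{char}k\ne2$.
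\begin{enumerate}
\item If $n\equiv2\pmod4$, then $\Pic(A)[2]$ embeds in $I_n/C_n$.
\item If $k$ is algebraically closed, or if $k$ is finite and $\deg p$ is
odd, then
$$I_n/C_n\cong\begin{cases}\Pic(A)[2]&\text{if }n\equiv2\pmod4,\\
0&\text{otherwise.}\end{cases}$$
\item If $X$ is any elliptic curve over a number field and $p$ is its origin,
then $I_5\ne C_5$.
\end{enumerate}
\end{theorem}

\rem Theorem 1.1 of \cite{kn} is therefore false with integer coefficients.
Here is the simplest counterexample. Take $y^2=x^3+x$ over $\zc$ and
$g=\mat{x}{-y}{y}{-x^2}$, which has determinant $x$ and normalizes $M_2(A)$.
Choose $i,j\in SL_2(\zc)$ with commutator $-1$. The relation
$[i,j]=[gig^{-1},gjg^{-1}]$ defines a class in $H_2(SL_2(A))$. Modulo
$K_2(\zc)$, its image in $K_2(F)$ is $\{-1,x\}$. The regulator kills
$K_2(\zc)$ and sends this symbol to the monodromy of $\sqrt x$, which is
nontrivial.

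The gap is in Section 6 of \cite{kn}: two maps of spectral sequences can have
equal images on $E^2$ and different images on the abutment. The results of
that paper on $PGL_2$ and on rational $K$-theory stand, and Theorem
\ref{main} gives its main theorem with coefficients in $\zz[1/2]$.

\medskip

The restriction to one puncture is necessary, even rationally and even when
the second puncture creates no units.

\begin{theorem}\label{two}
Let $E$ be an elliptic curve over an algebraically closed field $k$ of
characteristic zero, and let $B$ be the ring of functions on the complement
of $s\ge1$ points. Then $H_\bullet(GL_2(B),\zq)$ and $H_\bullet(\glk,\zq)$
have the same image in $H_\bullet(GL_2(k(E)),\zq)$ if and only if $s=1$.
\end{theorem}

Sections \ref{filt} and \ref{numfld} draw consequences for the rank
filtration $r_\bullet$. One of them extends a vanishing theorem of \cite{kn}
to all curves; it does not require $(\ast)$.

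\begin{cor}\label{k2}
In the curve case over a number field, $r_2K_2(X)_\zq=0$ for every $X$ and
every closed point $p$.
\end{cor}

The proofs use Knudson's idea of conjugating the stabilizers of the
Bruhat--Tits tree into $\glk$. We replace the fundamental domain by a formula
that records how the conjugating matrices change along edges. We do not
determine $I_n$ when $(\ast)$ fails, as it does for a conic without rational
points.

\section{The Rank Filtration}\label{filt}

We begin with three consequences of the hypotheses, to be used without
comment. We have $v\le0$ on $A-\{0\}$, and hence $A^\times=\uk$. For $L/k$
algebraic, $FL=F\otimes_kL$ is a field in which $L$ is algebraically closed.

For a ring $R$, identify $K_n(R)_\zq$ with the primitive part of
$H_n(GL(R),\zq)$. The subspace $r_mK_n(R)_\zq$ consists of the primitive
classes that come from $GL_m(R)$. In the curve case, $r_mK_n(X)_\zq$ denotes
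the preimage of $r_mK_n(A)_\zq$, as in \cite{kn}.

\begin{prop}
If there is no exceptional field, then $r_2K_n(A)_\zq$ and $r_2K_n(k)_\zq$
have the same image in $K_n(F)_\zq$.
\end{prop}

\begin{proof}
By Theorem \ref{main}, an element of $r_2K_n(A)_\zq$ has the same image in
$H_n(GL(F),\zq)$ as some $\alpha\in H_n(GL(k),\zq)$ coming from $\glk$. The
map $K_\bullet(k)_\zq\to K_\bullet(F)_\zq$ is injective, by specialization
and transfer. By the Milnor--Moore theorem, so is the map on the rational
homology of $GL$. Hence $\alpha$ is primitive.
\end{proof}

The homomorphism $g\mapsto\diag(\det g^{-1},g)$ induces a retraction
$$\sym:H_2(GL(F))\longrightarrow H_2(SL(F))=K_2(F).$$
We also apply $\sym$ to $H_2(G)$. It carries $C_2$ into the image of
$K_2(k)$. Commuting matrices $\diag(a_i)$ and $\diag(b_i)$ of determinant one
define the class $\pm\sum\{a_i,b_i\}$ \cite[\S8]{mil}. Thus
\begin{align}
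\sym\bigl(\diag(\lambda,\lambda^{-1})*\diag(\mu,\mu^{-1})\bigr)
 &=\pm2\{\lambda,\mu\},\label{s1}\\
\sym\bigl(\diag(a,a)*\diag(f,1)\bigr)&=\pm3\{a,f\}.\label{s2}
\end{align}
Let $\partial:K_2(F)\to\kappa^\times$ be the tame symbol at $v$. It kills
$K_2(k)$. Write $K^1$ for the group of elements of norm one in a quadratic
extension $K$. The following lemma does not use $(\ast)$.

\begin{lemma}\label{unit}
An exceptional field $K$ is separable over $k$ and embeds in $\kappa$, and
$A_K^\times/K^\times$ is infinite cyclic. There are $u\in A_K^\times$ of norm
one and an integer $m\ne0$ such that $\partial\sym(\lambda*u)=\lambda^m$ for
all $\lambda\in K^1$.
\end{lemma}

\begin{proof}
Take $u_0\in A_K^\times-K^\times$. It is transcendental over $k$ and its norm
lies in $\uk$. Hence the norm is not the squaring map, so $K$ is separable.
The unit $u=u_0^2/N(u_0)$ is transcendental and has norm one.

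If a unit of $A_K$ has value zero under an extension $w$ of $v$ to $FK$, then
so does its conjugate. Its trace then lies in $A\cap\cO=k$, so the unit lies
in $K$. Thus $w$ embeds $A_K^\times/K^\times$ in $\zz$. Since
$w(\bar u)=-w(u)\ne0$, the valuation $v$ splits in $FK$. Therefore
$K\subseteq\kappa$, and $\partial$ may be computed at $w$. Diagonalize
$\lambda$ and $u$ over $FK$ and apply (\ref{s1}) to get $m=\pm2w(u)$.
\end{proof}

\section{The Number Field Case}\label{numfld}

In this section we are in the curve case, $k$ is a number field, and $(\ast)$
is not assumed. The group $K_2$ of a number field is torsion \cite{gar}, so
localization gives
$$K_2(X)_\zq\subseteq K_2(A)_\zq\subseteq K_2(F)_\zq.$$
As $\partial$ vanishes on $K_2(X)_\zq$, the next result implies Corollary
\ref{k2}.

\begin{prop}
The tame symbol at $p$ induces an isomorphism
$$r_2K_2(A)_\zq\cong\bigoplus_{K\ \mathrm{exceptional}}K^1\otimes\zq
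\ \subseteq\ \kappa^\times\otimes\zq.$$
\end{prop}

\begin{proof}
The sum is direct, because $\operatorname{Gal}(\bar k/k)$ acts on its terms
by distinct characters. Choose a unit $u_K$ for each $K$ as in Lemma
\ref{unit}. For $\lambda\in K^1\subseteq SL_2(k)$, the commuting pair
$\lambda,u_K$ defines a class in $H_2(\Gamma)$. This class is primitive in
$H_2(GL(A),\zq)$, since $\lambda$ is trivial in $K_1(A)$. We obtain a map
$$\bigoplus K^1\otimes\zq\longrightarrow r_2K_2(A)_\zq$$
whose composite with $\partial$ is a nonzero scalar on each summand. It
remains to prove that this map is onto.

Assume $(\ast)$ first. We have
$r_2K_2(A)_\zq\subseteq\sym(I_2)\otimes\zq$. By Theorem \ref{main} and Lemma
\ref{unit}, the latter space is spanned by the elements $\sym(\lambda*u_K)$
with $\lambda\in K^\times$. If $\lambda\in\uk$, then $\lambda*u_K=0$, because
$\lambda$ is central and $u_K\in[G,G]$. Since $\uk$ and $K^1$ span
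$K^\times\otimes\zq$, the map is onto.

In general, apply Hilbert's irreducibility theorem to a finite map
$X\to{\mathbb P}^1$. This gives a finite extension $k'/k$, linearly disjoint
from the Galois closure of $\kappa$, with $X(k')\ne\emptyset$. Over $k'$ the
point $p$ remains a single closed point, $(\ast)$ holds, and the exceptional
fields are the $Kk'$ with $K$ exceptional. Base change is injective on
$K_2(A)_\zq$ and preserves $r_2$. So $\partial$ is injective on
$r_2K_2(A)_\zq$, with values in $\bigoplus(Kk')^1\otimes\zq$. Taking the norm
from $\kappa k'$ to $\kappa$ shows that these values lie in
$\bigoplus K^1\otimes\zq$.
\end{proof}

\rem The map $H_2(GL_3(A))\to H_2(GL(A))$ is onto; see \cite[\S2]{kn}. Hence
the nonzero elements of $K_2$ of elliptic curves found by Bloch \cite{bl}
show that Theorem \ref{main} fails for $GL_3$.

\section{The Tree of $GL_2(A)$}

Let $T$ be the tree of homothety classes of $\cO$-lattices in $F^2$
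\cite[II.1]{se}, and let $\pi$ be a uniformizer. Since $\det\Gamma=\uk$, the
group $\Gamma$ acts without inversion. For a vertex $x=[\Lambda]$ put
$$R_x=M_2(A)\cap\operatorname{End}_\cO(\Lambda),$$
and for an edge $e=\{x,y\}$ put $R_e=R_x\cap R_y$. The stabilizer of a
simplex $\sigma$ is $R_\sigma^\times$. Traces and determinants of elements of
$R_\sigma$ lie in $A\cap\cO=k$.

For $S\subseteq M_2(A)$, the simplices $\sigma$ with $S\subseteq R_\sigma$
form a subtree $T^S$, possibly empty. Indeed, if
$\Lambda'\subseteq\Lambda$ are stable under $S$, so are the lattices
$\Lambda'+\pi^i\Lambda$.

For curves, the following classification is due to Serre \cite[II.2]{se} and
Mason--Schweizer \cite{ms1}.

\begin{lemma}\label{types}
Each $R=R_\sigma$ is of one of the following types:
\begin{itemize}
\item[(a)] $R=k$;
\item[(b)] $R$ is $k\times k$ or a quadratic field extension of $k$;
\item[(c)] $R$ is conjugate under $G$ to $M_2(k)$;
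\item[(d)] $R$ has nonzero nilpotent elements, they all have the same kernel
$\ell$, and $R$ preserves $\ell$ and has all its eigenvalues in $k$.
\end{itemize}
No edge has type {\rm(c)}.
\end{lemma}

\begin{proof}
Suppose $FR=M_2(F)$, and choose an $F$-basis inside $R$. The trace form is
nondegenerate and is $k$-valued on $R$, so this basis spans $R$ over $k$.
Then $R$ is a quaternion algebra, and $(\ast)$ and Skolem--Noether give (c).
In this case $R$ preserves no line in $\Lambda/\pi\Lambda$, so $\sigma$ is a
vertex.

If $FR$ is a quadratic field extension of $F$, then $R$ is a field algebraic
over $k$. The field $R\otimes_kF$ is then isomorphic to $FR$, so $[R:k]=2$.

Otherwise $R$ preserves a line. Its eigenvalues lie in $F$ and are algebraic
over $k$, so they define a homomorphism $R\to k\times k$. We get (a) or (b)
if this is injective, and (d) if not.
\end{proof}

We now collapse the cusps. For a line $\ell\subset F^2$, let $N_\ell$ be the
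space of nilpotent matrices in $M_2(A)$ that kill $\ell$. Let $T_\ell$ be the
union of the trees $T^{\{\nu\}}$ for $0\ne\nu\in N_\ell$. Fix a basis
$b_1,b_2$ with $b_1\in\ell$. Each of these trees contains
$$x_m=[\cO\pi^{-m}b_1+\cO b_2]$$
for all large $m$, so $T_\ell$ is a tree. By Lemma \ref{types}, distinct
trees $T_\ell$ meet only in vertices of type (c).

Replace each $T_\ell$ by the cone on its vertex set, with apex called $\ell$.
This does not change the homotopy type. Then contract every edge from an apex
to a vertex of type (d). The result is a $\Gamma$-tree $Y$ without
inversions. Its vertices are the lines $\ell$ and the vertices of $T$ of
types (a), (b) and (c). Its edges are the edges of $T$ of types (a) and (b),
and the pairs $(x,\ell)$ with $x\in T_\ell$ of type (c).

Let $R_\ell$ be the algebra of matrices in $M_2(A)$ that preserve $\ell$ and
have eigenvalues in $k$. Put $R_{(x,\ell)}=R_x\cap R_\ell$; this is conjugate
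to the upper triangular subalgebra of $M_2(k)$. Call an edge $e$
{\em scalar} if $R_e=k$.

\begin{lemma}\label{cusp}
The stabilizer of $\ell$ is $R_\ell^\times$. It has at most one orbit of
nonscalar edges at $\ell$. For every edge $e$ at $\ell$, the inclusion
$R_e^\times\to R_\ell^\times$ has a retraction.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ act on $\ell$ by $\lambda$, and take
$0\ne b\in\ell\cap A^2$. Then $\lambda^mb\in A^2$ for all $m\in\zz$, so
$v(\lambda)=0$. The trace $\lambda+\lambda^{-1}\det\gamma$ therefore lies in
$k$, and so does $\lambda$. This proves the first claim.

The algebra of a nonscalar edge at $\ell$ contains an idempotent
$\varepsilon$ with image $\ell$. Any other such idempotent in $M_2(A)$ has
the form $\varepsilon+\nu=(1-\nu)\varepsilon(1+\nu)$ with $\nu\in N_\ell$.
So it suffices to show that $\varepsilon$ belongs to $R_e$ for at most one
edge $e$ at $\ell$.

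Take $b_2$ in $\ell'=\ker\varepsilon$. Then $T^{\{\varepsilon\}}$ is the line
with vertices $x_m$, $m\in\zz$. It meets $T_\ell$ and $T_{\ell'}$ in opposite
rays with no common edge; let the first be $m\ge m_0$. If $e=(x,\ell)$, then
$R_x$ has nonzero nilpotents killing $\ell'$ as well. So $x$ lies on both
rays, and $x=x_{m_0}$ has type (c). If $e$ is an edge of $T$, then it is
$\{x_{m_0-1},x_{m_0}\}$, and $x_{m_0}$ has type (d). Hence $e$ is unique.

Finally, for nonscalar $e$ we have $R_\ell=k[\varepsilon]\oplus N_\ell$, and
every $k$-subspace of $N_\ell$ is an ideal. Dividing by a complement of
$R_e\cap N_\ell$ gives a retraction. For scalar $e$, use the eigenvalue on
$\ell$.
\end{proof}

Let $\cN$ be the set of $g\in G$ with $gM_2(k)g^{-1}\subseteq M_2(A)$.
Conjugation by such a $g$ is an $A$-linear endomorphism of $M_2(A)$ of
determinant one. Hence $\cN$ is the normalizer of $M_2(A)$, and $\Gamma$ is
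normal in it. Fix a set $\cR\ni1$ of representatives for
$\cN/F^\times\Gamma$. For Dedekind domains this quotient was computed by
Cremona \cite{cr}; for part (1) below, compare \cite[\S2]{ms2}.

\begin{lemma}\label{norm}
\begin{enumerate}
\item If $z\in\cN$, then $z^2/\det z\in SL_2(A)$.
\item Let $S\subseteq M_2(k)$ be $k\times k$, or a separable quadratic field
that is not exceptional, or an inseparable one that does not embed in
$\kappa$. If $g,g'\in\cR$ and $z\in g^{-1}\Gamma g'$ centralizes $S$, then
$g=g'$ and $z\in\glk$.
\item Let $S$ be an algebra of type {\rm(b)} that lies in no
$hM_2(k)h^{-1}$ with $h\in\cN$. Then the normalizer of $S$ in $\Gamma$ is
$(AS)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to sign, the entries of the matrices $zE_{ij}z^{-1}$ are all the
products of two entries of $z$, divided by $\det z$.

(2) It suffices to show that $z\in F^\times\glk$. For then $g=g'$, and
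$z\in\Gamma\cap F^\times\glk=\glk$. In the first two cases $z\in FS$, and by
(1) the element $z/\bar z=z^2/\det z$ lies in $(AS)^\times=S^\times$. By
Hilbert's Theorem 90 it equals $s/\bar s$ for some $s\in S^\times$, so
$z/s\in F^\times$. In the last case $S$ has no eigenline in $\kappa^2$, so
$T^S$ is the single vertex $[\cO^2]$. Thus $z$ fixes this vertex and
normalizes its algebra $M_2(k)$.

(3) Let $\gamma\in\Gamma$ normalize $S$. Suppose that it acts nontrivially.
Then $S$ is \'etale, and $\gamma$ is antidiagonal in an eigenbasis of $S$.
So $\gamma^2=-\det\gamma\in\uk$, and $S+S\gamma$ is a quaternion algebra. It
is split by $(\ast)$, contrary to the hypothesis on $S$. Hence $\gamma$
centralizes $S$.

If $S$ is \'etale, then over $\bar k$ it is generated by an idempotent whose
image and kernel are invertible modules. Its centralizer in $M_2(A)$ is
therefore $AS$. If $S$ is inseparable, then $\gamma\in FS$ and
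$\gamma^2=\det\gamma\in k$, so $\gamma\in S$.
\end{proof}

\section{The Map $H_\bullet(GL_2(A))\to H_\bullet(GL_2(F))$}

We write $\equiv$ for congruence modulo $C_n$. The class $\xi*z$ is additive
in $\xi$, and is a homomorphism in $z$ on the centralizer of $H$. In
particular, for $\eta\in H_{n-1}(\uk)$ the class $\eta*g$ depends only on
$\eta$ and $\det g$, and it lies in $C_n$ if $\det g\in\uk$.

Consider a graph of groups with vertex groups $P_x$ and edge groups $P_e$.
Orient each edge $e$ from $e_0$ to $e_1$, with maps $\iota_j:P_e\to P_{e_j}$.
Let $M$ be the union of the spaces $BP_x$ and the cylinders
$BP_e\times[0,1]$. A {\em flow} is a finitely supported family
$\xi_e\in H_{n-1}(P_e)$ whose net inflow at each vertex $x$ vanishes in
$H_{n-1}(P_x)$. By the Mayer--Vietoris sequence, $H_n(M)$ maps onto the group
of flows, and the kernel is generated by the groups $H_n(P_x)$.

A map $M\to BG$ is defined by homomorphisms $\psi_x:P_x\to G$ and elements
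$t_e\in G$ such that
\begin{equation}\label{edge}
\psi_{e_0}\iota_0(s)\,t_e=t_e\,\psi_{e_1}\iota_1(s)\qquad(s\in P_e).
\end{equation}
For any $g_x\in G$, the {\em conjugate} data
$(g_x^{-1}\psi_xg_x,\ g_{e_0}^{-1}t_eg_{e_1})$ define a homotopic map. The
next lemma computes the effect on homology of the operation known as bending
\cite{jm}.

\begin{lemma}\label{bend}
Suppose that every $\psi_x$ takes values in $\glk$, and that $t_e=z_ec_e$,
where $c_e\in\glk$ and $z_e$ centralizes $\psi_{e_0}\iota_0(P_e)$. Then a
class in $H_n(M)$ with flow $(\xi_e)$ maps to $\sum\xi_e*z_e$ modulo $C_n$.
Here $\xi_e$ is pushed forward by $\psi_{e_0}\iota_0$.
\end{lemma}

\begin{proof}
Represent the class by $\sum\tilde\xi_e\times[0,1]$ plus chains in the spaces
$BP_x$, where $\tilde\xi_e$ is a cycle representing $\xi_e$. Up to homotopy
relative to its ends, the map on a cylinder is the homotopy given by $z_e$
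followed by the homotopy given by $c_e$. The first half factors through
$BP_e\times S^1$ and contributes $\xi_e*z_e$. The second halves and the
chains in the spaces $BP_x$ together form a cycle in $B\glk$.
\end{proof}

Let $g,g'\in\cR$. A {\em link} from $g$ to $g'$ is a triple $(K,z,\xi)$ in
which $K$ is $k$ or a quadratic subfield of $M_2(k)$, the element
$z\in g^{-1}\Gamma g'$ centralizes $K$, and $\xi\in H_{n-1}(K^\times)$. Its
{\em value} is $\xi*z$. A finite family of links is {\em balanced} if, at
each $g\in\cR$, the incoming and the outgoing classes $\xi$ have the same sum
in $H_{n-1}(\glk)$. Let $W_n$ be the group of total values of balanced
families.

\begin{theorem}\label{formula}
For every $n\ge1$,
$$I_n=C_n+W_n+\sum_{[K:k]=2}\bigl(U_n(K)+V_n(K)\bigr).$$
Moreover $V_n(M_2(k))\subseteq I_n$.
\end{theorem}

\begin{proof}
{\em Step 1: the listed classes lie in $I_n$.} A balanced family is a flow on
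a graph with vertex set $\cR$, vertex groups $\glk$, and one edge with group
$K^\times$ for each link. Take $\psi_g$ to be the inclusion and $t_e=z$.
These data are conjugate to $(g\psi_gg^{-1},\ gzg'^{-1})$, which take values
in $\Gamma$. So $W_n\subseteq I_n$ by Lemma \ref{bend}.

Similarly, $\eta\in J_{n-1}(\Sigma)$ is a flow on a single edge with group
$\uk$ joining two copies of $\Sigma^\times$. Take $t_e=g$, where
$g\Sigma g^{-1}\subseteq M_2(A)$. Conjugating at the terminal vertex by
$g^{-1}$ gives data in $\Gamma$. So $V_n(\Sigma)\subseteq I_n$.

\smallskip
{\em Step 2: removing the cusps.} Bass--Serre theory presents $B\Gamma$ as
the space of a graph of groups on $\Gamma\backslash Y$. Its groups are the
unit groups of the algebras $R_x$ and $R_e$ of chosen lifts. Its edge maps
are conjugations by elements of $\Gamma$. The map to $BG$ is given by the
inclusions and by elements $\gamma_e\in\Gamma$.

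If $x$ lifts to a line $\ell$, then at most one end of a nonscalar edge is
attached to $x$, by Lemma \ref{cusp}. Let $S_x\subseteq R_\ell$ be the image
of its algebra, or $k$ if there is none. For other vertices put $S_x=R_x$.
The retractions of Lemma \ref{cusp} show that replacing $R_x$ by $S_x$ does
not change the group of flows.

Each $S_x$ is conjugate under $G$ to a subalgebra of $M_2(k)$, so
$H_n(S_x^\times)$ maps into $C_n$. So does $H_n(R_\ell^\times)$. Indeed, $F$
is infinite, so the projection from its upper triangular group to its
diagonal group is a homology isomorphism \cite[Theorem 1.11]{ns}; and the
eigenvalues of $R_\ell$ lie in $k$. It thus suffices to consider a class of
the graph of groups with vertex groups $S_x^\times$. Let $(\xi_e)$ be its
flow.

\smallskip
{\em Step 3: the conjugating matrices.} Call a vertex $x$ {\em full} if
$S_x\subseteq g_xM_2(k)g_x^{-1}$ for some $g_x\in\cN$. After scaling, we may
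assume that $g_x\in\Gamma r(x)$ with $r(x)\in\cR$.

If $x$ is not full, then $S_x$ has type (b). The algebra of any nonscalar
edge at $x$ maps onto $S_x$, so the other endpoint is not full either. Group
the vertices that are not full into {\em blocks}, the connected components
under nonscalar edges. The algebras $S_x$ in a block $b$ are conjugate under
$\Gamma$. Choose $\Sigma_b\subseteq M_2(k)$, $g_b\in G$ and
$g_x\in\Gamma g_b$ such that $S_x=g_x\Sigma_bg_x^{-1}$ for all $x\in b$. Put
$r(x)=1$ for these vertices.

Conjugate the data by the $g_x$. Now each $\psi_x$ takes values in $\glk$,
and $t_e=g_{e_0}^{-1}\gamma_eg_{e_1}$.

\smallskip
{\em Step 4: the contributions of the edges.} We apply Lemma \ref{bend}.

(i) Let $e$ be a nonscalar edge in a block $b$. Then
$t_e\in g_b^{-1}\Gamma g_b$ normalizes $\Sigma_b$, so
$t_e\in(A\Sigma_b)^\times$ by Lemma \ref{norm}(3). Take $z_e=t_e$. The
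contribution lies in $U_n(\Sigma_b)$ if $\Sigma_b$ is a field, and in $C_n$
if $\Sigma_b=k\times k$.

The two ends of $e$ induce the same map into $\Sigma_b$, so these edges
cancel when we add the flow conditions over $b$. Hence the net inflow
$\eta_b\in H_{n-1}(\uk)$ into $b$ along scalar edges lies in
$J_{n-1}(\Sigma_b)$. Note that $J_{n-1}(k\times k)=0$.

(ii) Let $e$ be a nonscalar edge with full endpoints. The two embeddings of
$R_e$ in $M_2(k)$ are conjugate under $G$. By the Noether--Deuring theorem
they are conjugate under $\glk$, so some $c_e\in\glk$ satisfies (\ref{edge})
in place of $t_e$. Then $z_e=t_ec_e^{-1}$ lies in
$r(e_0)^{-1}\Gamma r(e_1)$ and centralizes $K=\psi_{e_0}\iota_0(R_e)$.

If $K$ is a field, we obtain a link $(K,z_e,\xi_e)$ from $r(e_0)$ to
$r(e_1)$. Otherwise $K$ contains $k\times k$, and Lemma \ref{norm}(2) gives
$r(e_0)=r(e_1)$ and $\xi_e*z_e\in C_n$. We discard such edges.

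(iii) Let $e$ be scalar. Take $z_e=t_e$, so that
$\xi_e*z_e\equiv\xi_e*g_{e_1}-\xi_e*g_{e_0}$. Attach to $e$ the link
$(k,\ r(e_0)^{-1}r(e_1),\ \xi_e)$. Modulo $C_n$, the scalar edges contribute
the values of these links plus $\sum_b\eta_b*g_b$. The last sum lies in
$\sum V_n(K)$.

Finally, the links from (ii) and (iii) form a balanced family. To see this at
$g\in\cR$, add the flow conditions at the full vertices with $r(x)=g$. Each
discarded edge cancels itself in $H_{n-1}(\glk)$. For $g=1$ there are also
the inflows $\eta_b$, and these vanish in $H_{n-1}(\glk)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{integral}}

\begin{proof}[Proof of Theorem \ref{main}]
We view elements of $F^\times$ as scalar matrices. If
$\eta\in J_{n-1}(\Sigma)$, then $2(\eta*g)=\eta*g^2=\eta*\det g$. This
vanishes, since $\det g$ centralizes $\Sigma$. So $2V_n(\Sigma)=0$.

For a link $(K,z,\xi)$ from $g$ to $g'$, put $w=z^2/\det z$. Then
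$$2(\xi*z)\equiv\xi*w+\xi*\det g'-\xi*\det g.$$
The last two terms depend on $\xi$ only through its image in
$H_{n-1}(\glk)$, so they cancel over a balanced family. If $K=k$, then
$\xi*w=0$ because $\det w=1$. Otherwise $w\in A_K^\times$ by Lemma
\ref{norm}(1), so $\xi*w\in U_n(K)$. Since $U_n(K)\subseteq C_n$ unless $K$
is exceptional, the inclusions follow from Theorem \ref{formula}.

Now suppose that $K$ is exceptional and $k$ is not algebraic over a finite
field. Then $K/k$ descends to a quadratic extension $K'/k'$ of infinite,
finitely generated fields. The group $K'^1\cong K'^\times/k'^\times$ is
infinite, while $K'$ has finitely many roots of unity. So some
$\lambda\in K^1$ has infinite order. By Lemma \ref{unit}, $\lambda*u$ has
infinite order in $I_2/C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
We must show that $W_n\subseteq C_n+V_n(M_2(k))$. Take a balanced family. A
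link covered by Lemma \ref{norm}(2) is a loop with value in $C_n$, so we may
remove it. Let $\eta_g\in H_{n-1}(\uk)$ be the net inflow at $g$ along the
links with $K=k$. These links contribute $\sum\eta_g*g$ modulo $C_n$. If
$\operatorname{char}k\ne2$, no other links remain. Then
$\eta_g\in J_{n-1}(M_2(k))$, and we are done.

Suppose that $\operatorname{char}k=2$. On an abelian group without
$2$-torsion, squaring induces an injection in homology. For finitely
generated groups this follows from the K\"unneth formula, and in general by
taking direct limits. Since the determinant restricts to squaring on $\uk$,
all the groups $J_m(\Sigma)$ and $V_n(\Sigma)$ vanish. We therefore need to
prove that $W_n\subseteq C_n$. This is now clear unless $\kappa$ contains an
inseparable quadratic extension $K_0$.

In that case, conjugating by $\glk$, we may assume that all remaining links
with $K\ne k$ use one subfield $K_0\subseteq M_2(k)$. The determinant is
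squaring on $K_0^\times$ too, so $H_{n-1}(K_0^\times)$ injects into
$H_{n-1}(\glk)$. The net inflow at $g$ along the $K_0$-links is thus
$-\eta_g$.

In each component of the graph that these links form on $\cR$, fix a vertex
$g_0$. Multiplying along paths gives, for each $g$ in the component, an
element $z_g\in g_0^{-1}\Gamma g$ that centralizes $K_0$. For a $K_0$-link
from $g$ to $g'$ we have $z_gzz_{g'}^{-1}\in A_{K_0}^\times=K_0^\times$, so
$\xi*z\equiv\xi*z_{g'}-\xi*z_g$. The vertices of the component therefore
contribute
$$\sum_g(\eta_g*g-\eta_g*z_g)\equiv\Bigl(\sum_g\eta_g\Bigr)*g_0$$
to the total value. The inflows along $K_0$-links add up to zero over the
component. Hence $\sum\eta_g\in J_{n-1}(K_0)=0$.
\end{proof}

\section{Proof of Theorem \ref{torsion}}

Let $\mu_2=\{\pm1\}$ be the central subgroup of order two. For odd $m$, let
$\epsilon_m$ denote the generator of $H_m(\mu_2)$, and also its images in the
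homology of larger groups. Recall that an inclusion of finite cyclic groups
is injective on homology, and that the $r$th power map of a finite cyclic
group acts on $H_{2i-1}$ by $r^i$.

\begin{lemma}\label{eps}
\begin{enumerate}
\item If $m\equiv1\pmod4$, then $\epsilon_m=0$ in $H_m(\glk)$.
\item For every finitely generated subring $R\ni\frac12$ of $F$, some class
$\chi\in H^4(GL_2(R),\zz)$ restricts to the generator of $H^4(\mu_2,\zz)$.
\item If $m\equiv3\pmod4$, then $\epsilon_m\ne0$ in $H_m(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\mat{0}{-1}{1}{0}$ generates a cyclic group of order $4$. In
its homology, $\epsilon_m$ is twice a generator $\zeta$. Conjugation by
$\diag(1,-1)$ inverts this group, and so sends $\zeta$ to $-\zeta$. Thus
$2\zeta=0$ in $H_m(\glk)$.

(2) Map $R$ to a finite field ${\mathbb F}_q$; here $q$ is odd. The Brauer
lift of the standard representation of $GL_2({\mathbb F}_q)$ is a virtual
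complex representation \cite{gr}. Its restriction to $\mu_2$ is twice the
sign character. Let $\chi$ be the pullback of its second Chern class.

(3) Otherwise $\epsilon_m$ vanishes over some $R$, hence over some
${\mathbb F}_q$. But the $(m+1)/4$-th power of the Chern class above lies in
$$H^{m+1}(GL_2({\mathbb F}_q),\zz)=
\operatorname{Hom}(H_m(GL_2({\mathbb F}_q)),\zq/\zz)$$
and is nonzero on $\epsilon_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}(1)]
A matrix $g$ lies in $\cN$ exactly when
$gA^2={\mathfrak a}\oplus{\mathfrak a}$ for a fractional ideal
${\mathfrak a}$. Then ${\mathfrak a}^2=(\det g)$, and every ${\mathfrak a}$
with principal square occurs. So $\cN/F^\times\Gamma\cong\Pic(A)[2]$, as in
\cite{cr}, and $g\in F^\times\Gamma$ if and only if
$\det g\in\uk F^{\times2}$. For $\eta\in J_{n-1}(M_2(k))$ and
$g\in F^\times\Gamma$ we have $\eta*g\in C_n$. We thus get a surjection
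\begin{equation}\label{surj}
J_{n-1}(M_2(k))\otimes\Pic(A)[2]\longrightarrow
\bigl(C_n+V_n(M_2(k))\bigr)/C_n\ \subseteq\ I_n/C_n.
\end{equation}

Let $n=4j+2$. By Lemma \ref{eps}(1), $g\mapsto\epsilon_{n-1}*g$ defines a
homomorphism $\Pic(A)[2]\to I_n/C_n$. Suppose that
$\epsilon_{n-1}*g\in C_n$, and put $f=\det g$. This relation already holds in
$H_n(GL_2(R))$ for some $R$ as in Lemma \ref{eps}(2), with the constant class
coming from $GL_2(R\cap k)$. Cap it with $\chi^j$. Since
$H^4(\mu_2\times\zz,\zz)=H^4(\mu_2,\zz)$, we obtain $\epsilon_1*g\in C_2$.
By (\ref{s2}), the symbol $\{-1,f\}$ comes from $K_2(k)$.

The group $K_2(\bar k)$ is torsion free \cite{bt}, and it injects into
$K_2(F\bar k)$ by specialization. Hence $\{-1,f\}=0$ in $K_2(F\bar k)$.
Suslin \cite[\S3]{su} proved that if $\{-1,f\}=0$ in $K_2$ of a field of
characteristic not $2$, then $f$ is a square times an element algebraic over
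the prime field. So $f$ is a square in $F\bar k$, that is,
$f\in\uk F^{\times2}$. The homomorphism is therefore injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}(2)]
There is no exceptional field. Also $J_m(K)=0$ for every quadratic $K$, since
either there is no such $K$ or $K^\times$ is finite cyclic. By Theorem
\ref{integral}, the map (\ref{surj}) is onto $I_n/C_n$.

The group $\uk$ is the product of a uniquely divisible group and a union of
finite cyclic groups. So the kernel of squaring on $H_m(\uk)$ is zero for
even $m$. For odd $m$ it is a finite cyclic $2$-group whose element of order
two is $\epsilon_m$. This kernel contains $J_m(M_2(k))$. By Lemma
\ref{eps}(3), the latter group vanishes unless $m\equiv1\pmod4$, and it is
always cyclic. Now compare (\ref{surj}) with part (1), noting that
$\Pic(A)[2]$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}(3)]
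Write the curve as $y^2=P(x)$, with $P$ a monic cubic over the integers of
$k$. Choose a prime ${\mathfrak q}\nmid2\operatorname{disc}P$ modulo which
$P$ has a root. Lift the root to an integer $l$ of $k$ such that $a=P(l)$ has
valuation one at ${\mathfrak q}$. Put $K=k(\sqrt a)$ and $f=x-l$. With
$h=\mat{f}{-y}{0}{1}$, a matrix used in \cite[\S5]{kn}, we have
$$h^{-1}\begin{pmatrix}0&a\\1&0\end{pmatrix}h=
\begin{pmatrix}y&(a-y^2)/f\\f&-y\end{pmatrix}\in M_2(A).$$
The Pontryagin product $\eta=\epsilon_3\cdot[a]\in H_4(\uk)$ becomes
$2\epsilon_3\cdot[\sqrt a]=0$ in $H_4(K^\times)$. Hence
$\theta=\eta*\diag(f,1)=-\eta*h^{-1}$ lies in $V_5(K)\subseteq I_5$.

The reduction of the curve modulo ${\mathfrak q}$ defines a discrete
valuation of $F$, whose residue field $\tilde F$ is an elliptic function
field. Its tame symbol gives a map from $K_2(F)$ to the free abelian group
$\tilde F^\times/{\mathbb F}_{\mathfrak q}^\times$. This map kills $K_2(k)$
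and sends $\{a,f\}$ to $\tilde f^{\pm1}$. The function $\tilde f$ has degree
two, so it is not a constant times a square. Thus there is a homomorphism
$K_2(F)\to\zz$ that kills $K_2(k)$ and is odd on $\{a,f\}$.

Regard this homomorphism as a class in $H^2(SL(F),\zz)$. Pull it back along
$g\mapsto\diag(\det g^{-1},g)$ to a class $\omega\in H^2(G,\zz)$. Since
$SL(k)$ is perfect, $\omega$ restricts to zero on $\glk$. Hence
$\omega\cap C_5=0$.

On the other hand, $\theta$ is the image of $\epsilon_3$ times the
fundamental class of $\zz^2$ under a map $\mu_2\times\zz^2\to G$. We have
$H^2(\mu_2\times\zz^2,\zz)=H^2(\mu_2,\zz)\oplus H^2(\zz^2,\zz)$. The first
component of $\omega$ is zero, and the second is odd by (\ref{s2}). So
$\omega\cap\theta=\epsilon_3$, which is nonzero by Lemma \ref{eps}(3).
Therefore $\theta\notin C_5$.
\end{proof}

\section{Proof of Theorem \ref{two}}

The case $s=1$ follows from Theorem \ref{main}. For the converse it suffices
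to treat $s=2$. Put $F=k(E)$. A function $t$ with simple poles at the two
punctures gives a presentation
$$B=k[t,w],\qquad w^2=(t-r_1)(t-r_2)(t-r_3)(t-r_4),$$
with the $r_i$ distinct.

Suppose first that $r_1+r_2=r_3+r_4$ for some ordering of the roots. Then
$w^2=q(t)^2-d$ for a quadratic polynomial $q$ and some $d\in\uk$. The unit
$q+w$ gives a nonconstant class in $H_1(GL_2(F),\zq)$.

Otherwise, embed $\zq(r_1,\dots,r_4)$ in $\zc$ and consider the three nonzero
numbers
$$r_1+r_2-r_3-r_4,\qquad r_1-r_2+r_3-r_4,\qquad r_1-r_2-r_3+r_4.$$
They cannot be pairwise orthogonal in the real plane. After reordering the
roots, the last two are not orthogonal, which means that
$|r_1-r_2|\ne|r_3-r_4|$. So $\alpha=(r_1-r_2)/(r_3-r_4)$ is not a root of
unity. Put
$$y=\frac{4t-2r_1-2r_2}{r_1-r_2},\qquad z=\frac{4t-2r_3-2r_4}{r_3-r_4}.$$
Then $y^2-4$ is not a square in $F$, while $(y^2-4)(z^2-4)$ is a constant
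multiple of $w^2$. Hence the equations $\lambda+\lambda^{-1}=y$ and
$\mu+\mu^{-1}=z$ define the same quadratic extension $F'$ of $F$. Both
$\lambda$ and $\mu$ are units of norm one in the integral closure $B'$ of $B$
in $F'$.

A fractional ideal ${\mathfrak b}$ of $B'$ has determinant
$N({\mathfrak b})\otimes\det B'$ over $B$. Every ideal of $B$ is a norm,
since $k$ is algebraically closed. So some ${\mathfrak b}$ is free over $B$,
and $\lambda,\mu$ act on it as commuting elements of $SL_2(B)$. By
(\ref{s1}), the resulting class in $H_2(SL_2(B))$ maps to
$\pm2\{\lambda,\mu\}$ in $K_2(F')$.

Choose a place of $F'$ over a puncture. Replacing $\lambda$ and $\mu$ by
their inverses if necessary, both have simple poles there, and $\mu/\lambda$
takes the value $\alpha$. The tame symbol of our class is then
$\alpha^{\pm2}$, which has infinite order. Constant classes have trivial tame
symbols, so the class is nonconstant in $H_2(GL_2(F),\zq)$. \qed

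\end{document}
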